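\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\def\C{\mathbf{C}}
\def\H{\mathbf{H}}
\def\Ima{\operatorname{Im}}
\def\sgn{\operatorname{sgn}}
\def\tr{\operatorname{tr}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\begin{document}
\title{Goldberg's constants for prescribed indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergweiler and Eremenko determined Goldberg's constant $A_0$ and gave
a sharp lower bound for its refinements $A_0(N_0,N_1)$.
We obtain both results from one short argument, in which a matrix
identity takes the place of their inductive estimate of traces.
The same argument gives every constant $A_0(N_0,N_1)$ in closed form.
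\end{abstract}
\maketitle

\section{Introduction}\label{intro}

In 1973, Goldberg~\cite{Goldberg} considered the question of how thick
a ring can be if it carries a holomorphic function which omits $0$
and~$1$ and winds around these two points differently.
Put $\Omega=\C\setminus\{0,1\}$. For a holomorphic map
$$f:\{z:\rho<|z|<1\}\to\Omega,\qquad 0<\rho<1,$$
write $\rho(f)=\rho$, and let $\gamma_f$ be the image under $f$ of the
positively oriented circle $|z|=\sqrt{\rho}$.
Given distinct non-zero integers $N_0$ and $N_1$, we say that
$f\in F_0(N_0,N_1)$ if $\gamma_f$ has index $N_0$ about $0$ and index
$N_1$ about~$1$. The constants in question are
$$A_0(N_0,N_1)=\inf\{\rho(f):f\in F_0(N_0,N_1)\},\qquad
A_0=\inf_{N_0,N_1}A_0(N_0,N_1).$$

Goldberg showed that $0<A_0<0.0091$, and Jenkins~\cite{Jenkins} found an
explicit lower bound. Bergweiler and Eremenko corrected the computations of
Jenkins, showed that his method gives the exact value,
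and proved a sharp estimate in terms of the indices
\cite[Theorems 1.1 and~1.2]{BE}.

\begin{theoremA}
$$A_0=\exp\left(-\frac{\pi^2}{\log(3+2\sqrt2)}\right)\approx0.0037016.$$
\end{theoremA}

\begin{theoremB}
Let $N_0,N_1$ be distinct positive integers with sum~$N$. Define $N^*=N$
for odd $N$ and $N^*=2N-3$ for even~$N$. Then
$$A_0(N_0,N_1)\geq\exp\left(-\frac{\pi^2}{\cosh^{-1}(N^*)}\right).$$
For every $N\geq3$ there are $N_0,N_1$ with sum $N$ and a function
in $F_0(N_0,N_1)$ for which this bound is attained.
\end{theoremB}

The Schwarz Lemma turns both theorems into statements about traces in the
congruence subgroup~$\Gamma(2)$. For Theorem~A alone the rest of the
argument in~\cite{BE} is already short: it uses the description of the
parabolic elements and a congruence modulo~$4$. The difficulty lies in
Theorem~B. Its proof in~\cite{BE} carries six inequalities
for so-called decreasing matrices through an induction with many cases,
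and takes several pages.
It is also noted there that a geometric result of Baribaud~\cite{Baribaud}
gives the bound with $2\max\{N_0,N_1\}-1$ in place of~$N^*$,
which does not yield Theorem~B for all even~$N$.

In section~\ref{traces} we give a short proof of a result which contains
Theorems A and~B.

\begin{theorem}\label{main}
Let $N_0,N_1$ be distinct non-zero integers. Arrange $0,N_0,N_1$ in
increasing order, and let $p$ and $q$ be the two gaps between neighbors.
Then
\begin{equation}\label{formula}
A_0(N_0,N_1)=\exp\left(-\frac{\pi^2}{\cosh^{-1}(2pq+1)}\right),
\end{equation}
and an extremal function exists.
\end{theorem}

Thus $pq=N_1(N_0-N_1)$ if $N_0>N_1>0$. The paper \cite{BE} has a
finite search procedure for these constants and their values for a few
small indices; we are not aware of an earlier general formula.

The reduction to traces in section~\ref{prelim} is that of
\cite{Jenkins,BE}, and we claim nothing new for it. The simplification
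comes from the identity~\eqref{key}, which conjugates a word in the
generators of $\Gamma(2)$, up to sign, to an explicit product of
non-negative matrices. After that no cancellation can occur, and it is enough
to multiply out and keep the first few terms.
The idea behind this is classical: a hyperbolic element of the modular group
is conjugate to a product of non-negative triangular matrices,
see for example~\cite{Series}, and \eqref{key} is a version with signs of
the passage from ``minus'' continued fractions to ordinary ones,
see~\cite{Zagier}.

In section~\ref{length} we show that the word length estimate
of~\cite{BE} and the conjecture on trace polynomials made there
are also consequences of~\eqref{key}. The conjecture was first proved by Wang and
Zhu~\cite{WZ}, by an induction on a cone of matrices which relies on a lemma
of~\cite{BE} about decreasing matrices.

\section{Preliminaries}\label{prelim}

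Besides the Schwarz--Pick Lemma we need only the standard properties of
the modular function~$\Lambda$; see \cite[Chapter~7]{Ahlfors}.
It is a universal covering of $\Omega$ by the upper half-plane~$\H$.
Its covering group $\Gamma(2)$ is free on the fractional linear
transformations with matrices
$$A=\begin{pmatrix}1&2\\0&1\end{pmatrix}\quad\text{and}\quad
B=\begin{pmatrix}1&0\\-2&1\end{pmatrix},$$
which correspond to simple positive loops around $0$ and~$1$.
A closed curve in $\Omega$ lifts to a path from some $\zeta\in\H$ to
$M(\zeta)$, where $M\in\Gamma(2)$, and the other lifts give the
conjugates of~$M$. We say that $M$ \emph{represents} the curve.
The indices of the curve about $0$ and $1$ are then the sums of the exponents of
$A$ and of $B$ in~$M$.

\begin{lemma}\label{schwarz}
Let $M\in\Gamma(2)$ and $|\tr M|>2$. Among all $f$ for which $M$
represents $\gamma_f$, the minimum of $\rho(f)$ exists and equals
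$$\exp\left(-\frac{\pi^2}{\cosh^{-1}(|\tr M|/2)}\right).$$
\end{lemma}

\begin{proof}
As $M$ is hyperbolic, there is an automorphism $T$ of $\H$ with
$M(T(\zeta))=T(\kappa\zeta)$, where $\log\kappa=2\cosh^{-1}(|\tr M|/2)$.
Write $\rho(f)=\exp(-2\pi^2/\log\lambda)$ with $\lambda>1$. We have to show that the
least possible $\lambda$ is~$\kappa$.

The map $P(\zeta)=\exp(2\pi i\log\zeta/\log\lambda)$ is a universal covering
of the ring $\rho(f)<|z|<1$ by~$\H$. Its group is generated by
$\zeta\mapsto\lambda\zeta$, and it sends the segment $[i,i\lambda]$ to the
positively oriented circle $|z|=\sqrt{\rho(f)}$. Hence
$f\circ P=\Lambda\circ T\circ h$, where the holomorphic lift $h:\H\to\H$
can be chosen so that $h(\lambda\zeta)=\kappa h(\zeta)$.
By the Schwarz--Pick Lemma,
$$\log\kappa=\log\frac{\Ima h(i\lambda)}{\Ima h(i)}
\leq\int_1^\lambda\frac{|h'(iy)|}{\Ima h(iy)}\,dy
\leq\int_1^\lambda\frac{dy}{y}=\log\lambda.$$
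Conversely, take $\lambda=\kappa$. Then $\Lambda\circ T$ is invariant under
$\zeta\mapsto\lambda\zeta$, so it has the form $f\circ P$, and $M$
represents~$\gamma_f$.
\end{proof}

\section{Traces of words with given exponent sums}\label{traces}

An element of $\Gamma(2)$ which is not conjugate to a power of $A$ or of $B$
is conjugate to a word
\begin{equation}\label{word}
w=A^{m_1}B^{n_1}\cdots A^{m_k}B^{n_k},\qquad k\geq1,\quad m_j\neq0,\quad n_j\neq0.
\end{equation}
For $k=1$ we have $\tr(A^mB^n)=2-4mn$. The next theorem says that if the
two exponent sums have opposite signs, then longer words cannot do better.

\begin{theorem}\label{mintrace}
Suppose that $\sum m_j=p>0$ and $\sum n_j=-q<0$ in \eqref{word}. Then
$$|\tr w|\geq4pq+2=\tr(A^pB^{-q}).$$
\end{theorem}

We first deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Attach to $f\in F_0(N_0,N_1)$ the triple $(N_0,N_1,0)$, taken modulo adding the same
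integer to all entries. The functions $1-f$ and $1/f$ have the indices
$(N_1,N_0)$ and $(-N_0,N_1-N_0)$, so their triples are $(N_1,N_0,0)$ and
$(0,N_1,N_0)$. These two involutions preserve $\rho(f)$ and generate all
permutations of the triple. Putting the largest entry first and
the smallest second, we may thus assume that $(N_0,N_1)=(p,-q)$.

For $f\in F_0(p,-q)$ the curve $\gamma_f$ is represented by a word as in
Theorem~\ref{mintrace}. That theorem and Lemma~\ref{schwarz} show that
$\rho(f)$ is at least the right side of~\eqref{formula}.
Lemma~\ref{schwarz} with $M=A^pB^{-q}$ provides a function in
$F_0(p,-q)$ for which equality holds.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
The right side of \eqref{formula} increases with~$pq$. Its least value occurs
for $p=q=1$, and $\cosh^{-1}3=\log(3+2\sqrt2)$. This is Theorem~A.

In Theorem~B we may take $q=\min\{N_0,N_1\}$ and $p=|N_0-N_1|$,
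so that $N=p+2q$. If $N$ is odd, then
$$2pq+1-N^*=(p-1)(2q-1)\geq0.$$
If $N$ is even, then $p\geq2$ and
$$2pq+1-N^*=2(p-2)(q-1)\geq0.$$
We have equality for $p=1$ and $p=2$, respectively, and these
cases cover all $N\geq3$.
\end{proof}

The proof of Theorem~\ref{mintrace} rests on one lemma. For a word
\eqref{word} put
$$\alpha=\sum_{j=1}^k(|m_j|-1),\qquad\beta=\sum_{j=1}^k(|n_j|-1).$$
Read the exponents $m_1,n_1,\ldots,m_k,n_k$ cyclically, and let $r$ be
the number of places where a positive exponent is followed by a negative one.
The total number of sign changes is then~$2r$, and $0\leq r\leq k$.

\begin{lemma}\label{expand}
Every word \eqref{word} satisfies
\begin{equation}\label{bound}
|\tr w|\geq2+4\bigl(k(\alpha+\beta)+(2k-1)r+\alpha\beta\bigr).
\end{equation}
If $\alpha=\beta=r=0$, then $|\tr w|=2$.
\end{lemma}

\begin{proof}
Denote the exponents in order by $e_1,\ldots,e_{2k}$, with subscripts
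modulo~$2k$. Write $e_j=\eps_j(1+t_j)$, where $\eps_j=\pm1$ and $t_j\geq0$.
Let $s_j=(1-\eps_j\eps_{j+1})/2\in\{0,1\}$, so that $\sum s_j=2r$. Put
$$U_j=\begin{pmatrix}2e_j&-1\\1&0\end{pmatrix},\quad
C_j=\begin{pmatrix}\eps_j&\eps_j\\0&1\end{pmatrix},\quad
L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
E=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$
Then $A^{m_j}B^{n_j}=-U_{2j-1}U_{2j}$, so $w=(-1)^kU_1\cdots U_{2k}$. Moreover,
\begin{equation}\label{key}
\eps_{j+1}U_jC_{j+1}
=\begin{pmatrix}2e_j&2e_j-\eps_{j+1}\\1&1\end{pmatrix}
=C_j(I+2t_jE)(L+2s_jE),
\end{equation}
as one sees by multiplying out both sides. In the product of the matrices
$C_j^{-1}U_jC_{j+1}$ the inner factors $C_j$ cancel, and we obtain
\begin{equation}\label{positive}
\tr w=(-1)^k\eps_1\cdots\eps_{2k}\,\tr\prod_{j=1}^{2k}(I+2t_jE)(L+2s_jE).
\end{equation}

Expand the last product. All its terms are non-negative matrices, so we may
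discard any of them. Since
$$EL^a=\begin{pmatrix}a&1\\0&0\end{pmatrix},$$
we have $\tr(EL^a)=a$ and $\tr(EL^aEL^b)=ab$. We keep the term $L^{2k}$, the
terms with one factor~$E$, and the terms with two factors $E$ whose coefficient is
$4t_it_j$. This gives
$$|\tr w|\geq2+2k\sum_j2t_j+(2k-1)\sum_j2s_j
+\sum_{i<j}4t_it_j\,(j-i)(2k-j+i).$$
Here $(j-i)(2k-j+i)\geq1$, and $\alpha$ and $\beta$ are the sums of the
$t_j$ over odd and over even~$j$. Thus $\sum t_j=\alpha+\beta$ and
$\sum_{i<j}t_it_j\geq\alpha\beta$, and \eqref{bound} follows.
If $\alpha=\beta=r=0$, then the product in \eqref{positive} is $L^{2k}$,
which has trace~$2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mintrace}]
Clearly $p\leq\alpha+k$ and $q\leq\beta+k$. Next,
$$m_j-n_j\leq(|m_j|-1)+(|n_j|-1)+(\sgn m_j-\sgn n_j).$$
The last bracket is positive only if $m_j>0>n_j$, which happens at most $r$
times, and then it equals~$2$. Summation gives $p+q\leq\alpha+\beta+2r$.
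Hence $p\leq\alpha+r$ or $q\leq\beta+r$. In the first case we use
$r\leq k\leq2k-1$ to get
$$pq\leq(\alpha+r)(\beta+k)\leq k(\alpha+\beta)+(2k-1)r+\alpha\beta,$$
and the second case is symmetric. Now \eqref{bound} yields
$|\tr w|\geq4pq+2$.
\end{proof}

\section{Word length and the trace polynomial}\label{length}

The proofs of Theorems A, B and \ref{main} are complete. We add two
by-products. The first is the estimate \cite[Theorem~3.1]{BE},
from which Theorem~B was originally derived.

\begin{corollary}
Let $w$ be a word \eqref{word} of length $\ell=\sum(|m_j|+|n_j|)$
with $|\tr w|\neq2$. Then $|\tr w|\geq2\ell$. If $\ell$ is even, then also
$|\tr w|\geq4\ell-6$.
\end{corollary}

\begin{proof}
Put $t=\alpha+\beta$, so that $\ell=2k+t$. If $r\geq1$, then \eqref{bound} gives
$|\tr w|\geq4\ell-2$, which implies both claims.
If $r=0$, then $t\geq1$ by the last assertion of Lemma~\ref{expand},
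and $t\geq2$ when $\ell$ is even. It remains to note that
$$|\tr w|\geq2+4kt=2\ell+2(2k-1)(t-1)=4\ell-6+4(k-1)(t-2).\qedhere$$
\end{proof}

The second is the theorem of Wang and Zhu~\cite{WZ}, conjectured in
\cite[Section~4]{BE}.

\begin{corollary}
Fix signs $\eps_1,\ldots,\eps_{2k}$, and let the exponents in \eqref{word}
be $\eps_j(1+t_j)$. Then all non-zero coefficients of $\tr w$, as a
polynomial in $t_1,\ldots,t_{2k}$, have the sign
$(-1)^k\eps_1\cdots\eps_{2k}$.
\end{corollary}

\begin{proof}
The numbers $s_j$ depend only on the signs. So \eqref{positive} is an identity
of polynomials in the~$t_j$, and the entries of the product on its right side have
non-negative coefficients.
\end{proof}

\end{document}
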